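\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}_\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of remote trajectory tracking]
{A short proof of remote trajectory tracking\\ for rigid bodies in a $2$D perfect fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider finitely many rigid bodies in a bounded planar domain filled with a perfect
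incompressible fluid of bounded vorticity. Glass, Kolumb\'an and Sueur showed that a
finite dimensional Lipschitz feedback, acting on the normal velocity on any open piece of
the outer boundary, can make the bodies follow any collision-free motion. We give a shorter
proof of their theorem, under the same hypotheses. It rests on the remark that a slip
velocity with values $\pm1$ creates a constant Bernoulli pressure, hence neither force nor
torque. For a suitable choice of signs, it is a regular zero of the leading part of the
equations for the control, whatever the positions of the bodies. One duality argument and
one contraction then produce the feedback law. This law is Lipschitz for the $H^{-1}$ norm
of the vorticity, so that weak compactness suffices to solve the closed-loop system.
\end{abstract}
\maketitle

\section{The model: rigid bodies in a perfect fluid}

Let $\Omega\subset\R^2$ be a smooth, bounded, simply connected domain. The shapes of the
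bodies are the closures $S_1,\dots,S_N$ of smooth, bounded, simply connected domains, none
of which is a disk. Body $\kappa$ has mass $m_\kappa>0$ and moment of inertia
$\mathcal J_\kappa>0$, and its center of mass is the origin of $S_\kappa$. A position is a
vector $q=(h_\kappa,\theta_\kappa)_{1\leq\kappa\leq N}\in\R^{3N}$. With $R(\theta)$ the
rotation of angle $\theta$, the bodies and the fluid occupy
\[
\mathcal S_\kappa(q):=h_\kappa+R(\theta_\kappa)S_\kappa,\qquad
\F(q):=\Omega\setminus\bigcup_\kappa\mathcal S_\kappa(q).
\]
For $\delta>0$, let $\Q$ be the set of positions for which the bodies are at distance at
least $\delta$ from each other and from $\R^2\setminus\Omega$. This set is compact modulo
$2\pi$ in the angles, and all our constructions are periodic in the angles. Along a
trajectory we write $\mathcal S_\kappa(t)$ and $\F(t)$.

We set $x^\perp:=(-x_2,x_1)$ and $\nabla^\perp:=(-\partial_2,\partial_1)$. The unit normal
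$n$ points out of the fluid, and the unit tangent $\tau$ is defined by $n=\tau^\perp$; it
turns counterclockwise around the bodies. The velocity $u$, the pressure $\pi$ and the
position $q$ obey the Euler equations, the Newton equations and the impermeability of the
bodies:
\begin{gather}
\label{euler}
\partial_tu+(u\cdot\nabla)u+\nabla\pi=0,\qquad \dv u=0\qquad\text{in }\F(t),\\
\label{newton}
m_\kappa h_\kappa''=\int_{\partial\mathcal S_\kappa(t)}\pi n\dd s,\qquad
\mathcal J_\kappa\theta_\kappa''
=\int_{\partial\mathcal S_\kappa(t)}\pi\,(x-h_\kappa)^\perp\cdot n\dd s,\\
\label{interface}
u\cdot n=\big(h_\kappa'+\theta_\kappa'(x-h_\kappa)^\perp\big)\cdot n
\qquad\text{on }\partial\mathcal S_\kappa(t).
\end{gather}

\section{The control on the external boundary}

Fix a nonempty open subset $\Sigma$ of $\partial\Omega$. Let $\mathcal C$ be the space of
smooth functions on $\partial\Omega$ with zero integral and compact support in $\Sigma$.
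A control is a function $g:[0,T]\to\mathcal C$. As in Yudovich's work \cite{Y64}, we
prescribe the normal velocity and, where the fluid enters, the vorticity $\omega:=\curl u$:
\begin{gather}
\label{normal}
u\cdot n=g\quad\text{on }[0,T]\times\partial\Omega,\\
\label{inflow}
\omega=0\quad\text{on }\Sigma^-:=\{(t,x):g(t,x)<0\}.
\end{gather}
The circulations around the bodies are constants $\gamma=(\gamma_\kappa)\in\R^N$:
\begin{equation}\label{circ}
\int_{\partial\mathcal S_\kappa(t)}u\cdot\tau\dd s=\gamma_\kappa .
\end{equation}

\section{Main result: tracking by a feedback law}

We use the functional setting of \cite{GKS21}. The space $LL(T)$ consists of the bounded
fields such that $|u(t,x)-u(t,y)|\leq C|x-y|(1+\ln^-|x-y|)$ for all $t\in[0,T]$ and
$x,y\in\F(t)$. We write $u\in C^0([0,T];W^{1,p}(\F(t)))$ when $u$ and $\nabla u$, both
extended by zero, are continuous in time with values in $L^p(\Omega)$. The set
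$\mathscr B(q,r_\omega)$ is the closed ball of radius $r_\omega$ in $L^\infty(\F(q))$.
Its elements are extended by zero and compared in $L^3(\Omega)$.

A \emph{solution} is a pair $(q,u)$ satisfying \eqref{euler}--\eqref{interface} and
\eqref{normal}--\eqref{circ}, with
\[
q\in C^2([0,T];\Q),\qquad u\in LL(T)\cap\bigcap_{1\leq p<\infty}C^0([0,T];W^{1,p}(\F(t))).
\]
Equations \eqref{euler}--\eqref{newton} are taken in the sense of distributions; the trace
of the pressure on the bodies is defined in Section~\ref{sec:newton}, and its regularity is
discussed in Section~\ref{sec:pressure}. We obtain \eqref{inflow} in a strong form:
$\omega$ vanishes in a neighborhood of each point of $\Sigma^-$ with $t>0$. The proof of
part 2) below does not use \eqref{inflow} at all.

\begin{theorem}[Glass, Kolumb\'an and Sueur \cite{GKS21}]\label{main}
For each $\delta>0$ there is a finite dimensional space $\mathcal E\subset\mathcal C$ with
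the following property. Given $T>0$, $r_\omega>0$ and a compact set
$\mathscr K\subset\R^{3N}\times\R^{3N}\times\R^N$, there is a Lipschitz law
\[
\mathscr C:\bigcup_{q\in\Q}\{q\}\times\mathscr K\times\mathscr B(q,r_\omega)
\longrightarrow\mathcal E
\]
such that, whenever $q\in C^2([0,T];\Q)$ and $\gamma\in\R^N$ satisfy
$(q'(t),q''(t),\gamma)\in\mathscr K$ for all $t$, both assertions below hold.
\begin{enumerate}
\item[1)] For every $\omega_0\in\mathscr B(q(0),r_\omega)$ there is a field $u$, with
$\curl u(0)=\omega_0$ and $\curl u(t)\in\mathscr B(q(t),r_\omega)$ for all $t$, such that
$(q,u)$ is a solution with circulations $\gamma$ and control
\[
g(t)=\mathscr C\big(q(t),q'(t),q''(t),\gamma,\curl u(t)\big).
\]
\item[2)] Let $(\tilde q,\tilde u)$ be a solution with circulations $\tilde\gamma$, such
that $(\tilde q'(t),\tilde q''(t),\tilde\gamma)\in\mathscr K$ and
$\curl\tilde u(t)\in\mathscr B(\tilde q(t),r_\omega)$ for all $t$, and with control
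\begin{equation}\label{hybrid}
g(t)=\mathscr C\big(\tilde q(t),\tilde q'(t),q''(t),\tilde\gamma,\curl\tilde u(t)\big).
\end{equation}
If $\tilde q(0)=q(0)$ and $\tilde q'(0)=q'(0)$, then $\tilde q=q$ on $[0,T]$.
\end{enumerate}
\end{theorem}

Our law will be defined with $\mathscr K$ replaced by a product of balls containing it, so
that \eqref{hybrid} always makes sense. It will also be Lipschitz when vorticities are
compared in the weaker norm of $H^{-1}(\Omega)$.

\medskip\noindent
\textbf{Comparison with the proof in \cite{GKS21}.}
That proof, which builds on the one-body controllability result of \cite{GKS20}, is the
only earlier one known to us. Each of its three stages is replaced here.
\begin{itemize}
\item The Newton equations are reformulated there through the Kirchhoff potentials, their
shape derivatives and the main theorem of \cite{GLMS}. We test the Euler equations against
explicit fields attached to the bodies, and ask the control to cancel the resulting impulse
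of the \emph{whole} flow. No added mass appears.
\item A regular zero of the quadratic force is built there from $(3N+1)^2$ concentrated
controls. This takes a conical hull lemma, Carath\'eodory's theorem, conformal maps, Laurent
series, Runge's theorem and a local inversion, after which a second local inversion gives
the law. Here the regular zero is a sign function on the boundaries of the bodies
(Lemma~\ref{sign}). It does not depend on $q$ and need not be realized exactly by a control,
so a linear density statement and a single contraction suffice.
\item The closed loop is solved there by Schauder's theorem, with an extension of the
velocity beyond $\Omega$ and strong compactness of the vorticity. We use a time delay and
weak compactness.
\end{itemize}

\medskip\noindent
\textbf{Borrowed ideas.}
From \cite{GKS20,GKS21} we keep the general strategy: a linear constraint removes the time
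derivative of the control, a large multiple of a regular zero makes the quadratic term
dominant, and a partition of unity in $q$ yields a finite dimensional control space. Test
fields and changes of variables which are rigid near the bodies are standard, see
\cite{GS}. Approximation by duality and unique continuation goes back to Lax \cite{Lax} and
Malgrange, and enlarging the domain across $\Sigma$ is a familiar device in Coron's work
\cite{Coron}. The time delay is Tonelli's method for differential equations. Besides
textbook facts on the Laplace equation and on log-Lipschitz flows, we use only the
Hobby--Rice theorem \cite{HR,Pinkus}, which is a direct consequence of the Borsuk--Ulam
theorem. No result of \cite{GKS20,GKS21,GLMS} is used.

\medskip\noindent
\textbf{Related problems.}
Density arguments also underlie the remote tracking of a body in a Stokes flow by
Kolumb\'an \cite{Kol}, and the boundary control of point vortices by Ammari, Hmidi and Yang
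\cite{AHY}.

\section{Organisation of the paper}

Section~\ref{sec:velocity} studies how the velocity depends on the state and on the control.
Section~\ref{sec:newton} rewrites the Newton equations, and Section~\ref{sec:design}
constructs the law. The two parts of Theorem~\ref{main} are proved in
Sections~\ref{sec:existence} and~\ref{sec:uniqueness}. Section~\ref{sec:pressure} comments
on the pressure. From now on $\delta$ is fixed.

\section{The fluid velocity as a function of the state and of the control}
\label{sec:velocity}

\subsection{Body frames}
Let $U_\kappa:=\{y:0<\dist(y,S_\kappa)<\delta'\}$, where $\delta'\leq\delta/4$ is so small
that these collars are smooth annular domains. Fix smooth cutoffs $\chi_\kappa$, equal to
$1$ near $S_\kappa$ and compactly supported in $S_\kappa\cup U_\kappa$. Let $U$ and $\Gamma$
be the disjoint unions of the $U_\kappa$ and of the $\partial S_\kappa$. A field $u$ on
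$\F(q)$ is read on the fixed set $U$ as
\[
\hat u(y):=R(\theta_\kappa)^t\,u\big(h_\kappa+R(\theta_\kappa)y\big),\qquad y\in U_\kappa .
\]

\subsection{The stream function}
Consider data $\mathbf d=(q,q',\gamma,\omega,g)$ in
$\Q\times\R^{3N}\times\R^N\times L^\infty(\Omega)\times\mathcal C$, and set
\[
V_q:=\{\phi\in H^1_0(\Omega):\ \phi\text{ equals a constant }\phi_\kappa
\text{ on each }\mathcal S_\kappa(q)\}.
\]
Choose a smooth function $b$ such that $\partial_\tau b=g$ on $\partial\Omega$ and
$\nabla^\perp b=h_\kappa'+\theta_\kappa'(x-h_\kappa)^\perp$ on $\mathcal S_\kappa(q)$.
Specifically, we add a function linear in $g$ and supported within distance $\delta/2$ of
$\partial\Omega$ to the polynomial stream functions of the rigid velocities, cut off by the
$\chi_\kappa$ in the body frames. On $V_q$, Poincar\'e's inequality in $\Omega$ gives
$\|\phi\|_{H^1(\Omega)}+\sum|\phi_\kappa|\leq C\|\nabla\phi\|_{L^2(\F(q))}$, uniformly in
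$q$. Hence there is a unique $\psi\in b+V_q$ such that
\begin{equation}\label{var}
\int_{\F(q)}\nabla\psi\cdot\nabla\phi\dd x
=-\int_\Omega\omega\phi\dd x-\sum_\kappa\gamma_\kappa\phi_\kappa
\qquad\text{for all }\phi\in V_q .
\end{equation}
We put $u[\mathbf d]:=\nabla^\perp\psi$ on $\F(q)$. It is linear in
$(q',\gamma,\omega,g)$, divergence free, and satisfies \eqref{interface} and \eqref{normal}.
When $\omega$ vanishes on the bodies, \eqref{var} says exactly that $\curl u=\omega$ and
that \eqref{circ} holds. In that case $u[\mathbf d]$ is the only $H^1$ field with all these
properties, since any such field has zero flux through each boundary component and therefore
has a stream function.

\begin{lemma}\label{divcurl}
Let $\mathcal E\subset\mathcal C$ be finite dimensional and $r>0$. Consider the data with
$g\in\mathcal E$ and $|q'|,|\gamma|,\|\omega\|_{L^\infty},\|g\|\leq r$, and measure
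distances between vorticities in $H^{-1}(\Omega)$. Then:
\begin{enumerate}
\item[(i)] $u[\mathbf d]$ is uniformly bounded in the log-Lipschitz norm and in each
$W^{1,p}(\F(q))$, $p<\infty$;
\item[(ii)] $\mathbf d\mapsto\hat u[\mathbf d]\in L^2(U)$ is Lipschitz;
\item[(iii)] $u[\mathbf d](x)$ is jointly continuous in $\mathbf d$ and
$x\in\overline{\F(q)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{var}, $\psi$ is uniformly bounded in $H^1$. In a smooth domain, a function with
bounded Laplacian and smooth Dirichlet data has a gradient which is log-Lipschitz and in
every $W^{1,p}$, $p<\infty$ \cite{Y63,Kato}. Applying these classical estimates, after
localization, in the fixed domains $\Omega$ and $U_\kappa$ gives (i), with constants
independent of $q$.

Let $\mathbf d$ and $\bar{\mathbf d}$ be at distance $\eta$. By (i) we may assume that
$\eta$ is small. Interpolating with cutoffs between rigid motions and the identity, we get a
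diffeomorphism $\Theta$ of $\Omega$ with $\|\Theta-{\rm id}\|_{C^1}\leq C|q-\bar q|$, equal
to the identity near $\partial\Omega$, which carries each body and its collar rigidly from
position $q$ to position $\bar q$. For $\phi\in V_q$ we have
$\phi\circ\Theta^{-1}\in V_{\bar q}$. Use this test function in the equation for $\bar\psi$,
change variables on the left, and subtract \eqref{var}:
\begin{multline*}
\int_{\F(q)}\nabla(\bar\psi\circ\Theta-\psi)\cdot\nabla\phi\dd x
=\int_\Omega(\omega-\bar\omega)\,\phi\circ\Theta^{-1}\dd x
+\int_\Omega\omega\,(\phi-\phi\circ\Theta^{-1})\dd x\\
+\sum_\kappa(\gamma_\kappa-\bar\gamma_\kappa)\phi_\kappa+O(\eta)\|\nabla\phi\|_{L^2}.
\end{multline*}
Integrating $\nabla\phi$ along the segments $[x,\Theta^{-1}(x)]$ gives
$\|\phi-\phi\circ\Theta^{-1}\|_{L^2}\leq C|q-\bar q|\,\|\nabla\phi\|_{L^2}$. So the whole
right-hand side is $O(\eta)\|\nabla\phi\|_{L^2}$. Take
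$\phi=\bar\psi\circ\Theta-\psi-(\bar b\circ\Theta-b)$, which lies in $V_q$. Since
$\|\bar b\circ\Theta-b\|_{H^1}\leq C\eta$, we obtain
$\|\nabla(\bar\psi\circ\Theta-\psi)\|_{L^2(\F(q))}\leq C\eta$, whence
\begin{equation}\label{lip}
\big\|u[\bar{\mathbf d}]\circ\Theta-u[\mathbf d]\big\|_{L^2(\F(q))}\leq C\eta .
\end{equation}
This gives (ii), because $\Theta$ is rigid on the collars. By the equicontinuity in (i), the
difference in \eqref{lip} also tends to $0$ uniformly as $\eta\to0$, which gives (iii).
\end{proof}

\begin{remark}
By duality, the estimate on $\phi-\phi\circ\Theta^{-1}$ also gives
$\|\bar\omega\circ\Theta-\bar\omega\|_{H^{-1}}\leq C|q-\bar q|$. Thus our law remains
Lipschitz if vorticities on nearby fluid domains are compared after composition with
$\Theta$, instead of extension by zero.
\end{remark}

\section{Reformulation of the Newton equations in the body frames}
\label{sec:newton}

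Let $P_{\kappa,1},P_{\kappa,2},P_{\kappa,3}$ be the polynomials $-y_2$, $y_1$, $|y|^2/2$,
minus their means over $\partial S_\kappa$. For each of the $3N$ indices $k=(\kappa,j)$, set
\[
Z_k:=\nabla^\perp(\chi_\kappa P_k)\ \text{ on }U_\kappa,\qquad
K_k:=Z_k\cdot n=\partial_\tau P_k\ \text{ on }\partial S_\kappa .
\]
The functions $P_k$, $Z_k$, $K_k$ are taken to be zero on the other components of $U$ and
$\Gamma$. Note that $(K_{\kappa,1},K_{\kappa,2})=n$, $K_{\kappa,3}=y^\perp\cdot n$ and
$\int_\Gamma K_k\dd s=0$. Let $\mathcal M(q)$ be the invertible block diagonal matrix with
blocks $m_\kappa R(\theta_\kappa)^t$ and $\mathcal J_\kappa$. Then \eqref{newton} reads
$\mathcal M(q)q''=(\int_\Gamma\hat\pi K_k\dd s)_k$, where $\hat\pi$ is the pressure in the
body frames.

On $U_\kappa$, with $u_S:=R(\theta_\kappa)^th_\kappa'+\theta_\kappa'y^\perp$, the Euler
equations become
\[
\partial_t\hat u+F+\nabla\hat\pi=0,\qquad
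F:=\big((\hat u-u_S)\cdot\nabla\big)\hat u+\theta_\kappa'\hat u^\perp .
\]
For $(q,u)$ with the regularity of a solution, $\hat u$ and $F$ lie in $C^0([0,T];L^2(U))$.
Integrating in time, we see that, up to a function of time on each collar (which exerts no
force),
\begin{equation}\label{Pi}
\hat\pi=\partial_t\Pi,\qquad\text{with}\quad
\nabla\Pi(t)=\hat u(0)-\hat u(t)-\int_0^tF,\quad\Pi\in C^0([0,T];H^1(U)).
\end{equation}
So the forces
$\int_\Gamma\hat\pi K_k\dd s=\frac{\rm d}{{\rm d}t}\int_\Gamma\Pi K_k\dd s$ are well defined
distributions in time. They are the usual integrals whenever $\pi\in L^1(0,T;H^1(\F(t)))$.
Define $\mathfrak I$ and $\mathfrak N$, with values in $\R^{3N}$, by
\[
\mathfrak I_k(\hat u):=\int_{U_\kappa}\hat u\cdot Z_k\dd y,\qquad
\mathfrak N_k(q,q',\hat u):=\int_{U_\kappa}\hat u\cdot
\Big(\big((\hat u-u_S)\cdot\nabla\big)Z_k+\theta_\kappa'Z_k^\perp\Big)\dd y .
\]
These are continuous polynomials in $\hat u\in L^2(U)$, of degrees one and two.

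\begin{lemma}\label{force}
Let $(q,u)$ have the regularity of a solution and satisfy \eqref{euler} and
\eqref{interface}. Then the Newton equations \eqref{newton} are equivalent to
\begin{equation}\label{newton2}
\mathcal M(q)q''+\frac{\rm d}{{\rm d}t}\mathfrak I(\hat u)=\mathfrak N(q,q',\hat u).
\end{equation}
\end{lemma}

\begin{proof}
As $Z_k$ is divergence free,
$\int_\Gamma\Pi K_k\dd s=\int_U\nabla\Pi\cdot Z_k\dd y$. As $\hat u-u_S$ is divergence free
and tangent to $\Gamma$, an integration by parts gives
$\int_UF\cdot Z_k\dd y=-\mathfrak N_k$. Insert \eqref{Pi} and differentiate in time.
\end{proof}

We next compute the leading terms of $\mathfrak I$ and $\mathfrak N$ on the flow created by
the control alone. Let $H$ be the Hilbert space of the functions in $L^2(\Gamma)$ with zero
mean on each $\partial S_\kappa$. For $g\in\mathcal C$, the field $w:=u[q,0,0,0,g]$ is
smooth, curl free, tangent to the bodies, and has no circulation. Its slip velocity
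\[
T_qg:=\hat w\cdot\tau|_\Gamma
\]
therefore belongs to $H$. By Lemma~\ref{divcurl}(iii), it depends continuously on $q$.
Write $v=T_qg$. Stokes' formula and the identity
$(\hat w\cdot\nabla)\hat w=\frac12\nabla|\hat w|^2$ give
\begin{equation}\label{lead}
\mathfrak I_k(\hat w)=-\int_\Gamma vP_k\dd s,\qquad
\int_U\hat w\cdot(\hat w\cdot\nabla)Z_k\dd y=-\frac12\int_\Gamma v^2K_k\dd s .
\end{equation}
We collect the right-hand sides in a map which does not involve $q$:
\[
G:H\to\R^{6N},\qquad
G(v):=-\bigg(\Big(\int_\Gamma vP_k\dd s\Big)_k,\
\Big(\frac12\int_\Gamma v^2K_k\dd s\Big)_k\bigg).
\]

\section{Design of the feedback law}
\label{sec:design}

For $r>0$, let $\mathcal X_r$ be the set of states
$\mathbf s=(q,q',a,\gamma,\omega)$ in
$\Q\times\R^{3N}\times\R^{3N}\times\R^N\times L^\infty(\Omega)$ such that
$|q'|,|a|,|\gamma|,\|\omega\|_{L^\infty}\leq r$. Here $a$ is the desired acceleration, and
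vorticities are again compared in $H^{-1}(\Omega)$.

\begin{proposition}\label{design}
There is a finite dimensional space $\mathcal E\subset\mathcal C$ and, for every $r>0$, a
Lipschitz map $\mathscr C:\mathcal X_r\to\mathcal E$ such that, for all
$\mathbf s\in\mathcal X_r$, the field $u=u[q,q',\gamma,\omega,\mathscr C(\mathbf s)]$
satisfies
\begin{equation}\label{goal}
\mathfrak I(\hat u)=0\qquad\text{and}\qquad\mathfrak N(q,q',\hat u)=\mathcal M(q)a .
\end{equation}
\end{proposition}

This is the law of Theorem~\ref{main}, with $r\geq r_\omega$ so large that $\mathscr K$ lies
in the product of the three balls of radius $r$. Since $L^3(\Omega)$ embeds in
$H^{-1}(\Omega)$, it is Lipschitz in the sense of the theorem.

\subsection{A sign function as a regular zero}
The Hobby--Rice theorem \cite{HR,Pinkus} states that, for finitely many integrable real
functions $f_i$ on an interval, there is a step function $\sigma$ with values $\pm1$ such
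that $\int\sigma f_i=0$ for all $i$.

\begin{lemma}\label{sign}
There are $v_0,\dots,v_{6N}\in H$ and a homogeneous quadratic map $B:\R^{6N}\to\R^{6N}$ such
that
\[
G\Big(v_0+\sum_{j=1}^{6N}\xi_jv_j\Big)=\xi+B(\xi)\qquad\text{for all }\xi\in\R^{6N}.
\]
\end{lemma}

\begin{proof}
Applying the Hobby--Rice theorem on each curve $\partial S_\kappa$, choose
$\sigma:\Gamma\to\{\pm1\}$ orthogonal, on each curve, to all the functions $1$, $K_k$, $P_l$
and $K_kP_l$. Then $\sigma$ and the $\sigma K_k$ belong to $H$. Since $\sigma^2=1$ and
$\int_\Gamma K_k\dd s=0$, we have $G(\sigma)=0$, and for $v\in H$
\[
G(\sigma+v)=-\Big(\big(\langle v,P_k\rangle\big)_k,\
\big(\langle v,\sigma K_k\rangle\big)_k\Big)
-\Big(0,\ \big(\tfrac12\langle v^2,K_k\rangle\big)_k\Big).
\]
The $K_k$ are linearly independent. Indeed, a nontrivial relation on $\partial S_\kappa$
would make a nontrivial combination of $y_1$, $y_2$, $|y|^2$ constant on this closed curve,
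which would then be a circle. Hence the $P_k$ are independent, and so are the $\sigma K_k$.
These two families are orthogonal to each other, so the $6N$ vectors $-P_k$, $-\sigma K_k$
of $H$ are independent. Take for $(v_1,\dots,v_{6N})$ the dual basis of their span, and
$v_0:=\sigma$.
\end{proof}

\subsection{Approximation of slip velocities by remote controls}

\begin{lemma}\label{dense}
For $v\in H$ and $\eps>0$, there is a bounded Lipschitz map $q\mapsto g(q)$, from $\Q$ to a
finite dimensional subspace of $\mathcal C$, such that $\|T_qg(q)-v\|_H<\eps$ for all $q$.
\end{lemma}

\begin{proof}
We first fix $q$, identify $\Gamma$ with the boundary of the bodies, and show that
$T_q\mathcal C$ is dense in $H$. Let $v_*\in H$ be orthogonal to $T_q\mathcal C$. Push
outwards an arc whose closure lies in $\Sigma$, to obtain a smooth domain
$\Omega'\supset\Omega$ with $D:=\Omega'\setminus\overline\Omega$ nonempty. The set
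$\F':=\Omega'\setminus\bigcup\mathcal S_\kappa(q)$ is connected. For $f\in L^2(\F')$ with
zero mean, let $\alpha_f\in H^2(\F')$ solve $\Delta\alpha_f=f$ with
$\partial_n\alpha_f=0$ on $\partial\F'$. By the $H^2$ estimate and the Riesz theorem, there
is $z\in L^2(\F')$ such that
\begin{equation}\label{dual}
\int_\Gamma v_*\,\partial_\tau\alpha_f\dd s=\int_{\F'}zf\dd x\qquad\text{for all such }f .
\end{equation}
Taking $f=\Delta\phi$ with $\phi\in C_c^\infty(\F')$ shows that $z$ is harmonic. If instead
$f\in C_c^\infty(D)$ has zero mean, then $g:=\partial_n\alpha_f|_{\partial\Omega}$ belongs
to $\mathcal C$, and $\nabla\alpha_f=u[q,0,0,0,g]$ in $\F(q)$. Thus
$\partial_\tau\alpha_f=T_qg$ and $\int zf=0$. So $z$ is constant in $D$, hence in $\F'$ by
analyticity, and both sides of \eqref{dual} vanish for every $f$. Now any smooth function on
$\Gamma$ is the trace of a smooth function with zero normal derivative on $\partial\F'$,
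that is, of some $\alpha_f$. Therefore $\partial_\tau v_*=0$, and $v_*=0$.

By this density, the continuity of $q\mapsto T_qg$ and compactness, $\Q$ is covered by
finitely many open sets, periodic in the angles, on each of which $\|T_qg^i-v\|_H<\eps$ for
a fixed $g^i\in\mathcal C$. Take a subordinate Lipschitz partition of unity $(\varrho_i)$,
and set $g(q):=\sum_i\varrho_i(q)g^i$. The inequality is preserved because $T_q$ is linear.
\end{proof}

\subsection{Proof of Proposition~\ref{design}}
Let $\Phi_0:={\rm id}+B$. Fix $\rho>0$ such that $\|DB\|\leq1/4$ on the closed ball
$\mathbb B\subset\R^{6N}$ of center $0$ and radius $\rho$. On polynomial maps
$\R^{6N}\to\R^{6N}$ of degree at most two, we use the norm
$\|\Phi\|_*:=\sup_{\mathbb B}(\rho^{-1}|\Phi|+\|D\Phi\|)$. If
$\|\Phi-\Phi_0\|_*\leq1/4$, then $|\Phi(0)|\leq\rho/4$ and ${\rm id}-\Phi$ is
$\frac12$-Lipschitz on $\mathbb B$, so it is a contraction of $\mathbb B$ into itself. Hence
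$\Phi$ has a unique zero $\xi_\Phi\in\mathbb B$, and for two such maps
\begin{equation}\label{zeros}
|\xi_\Phi-\xi_\Psi|\leq2\sup_{\mathbb B}|\Phi-\Psi| .
\end{equation}

Apply Lemma~\ref{dense} to $v_0,\dots,v_{6N}$. This gives maps $g_0(q),\dots,g_{6N}(q)$ with
values in a common finite dimensional space $\mathcal E$. Set
$g(q,\xi):=g_0(q)+\sum_{j\geq1}\xi_jg_j(q)$. By Lemma~\ref{sign} and the continuity of $G$,
we can fix $\eps$ so small that
\begin{equation}\label{close}
\big\|G\big(T_qg(q,\cdot)\big)-\Phi_0\big\|_*\leq1/8\qquad\text{for all }q\in\Q .
\end{equation}
The space $\mathcal E$ is now fixed, and $r$ has played no role.

Let $r>0$ and $\lambda\geq1$. For $\mathbf s\in\mathcal X_r$, the field associated with the
control $\lambda g(q,\xi)$ is
\[
u=u[q,q',\gamma,\omega,0]+\lambda\,u[q,0,0,0,g(q,\xi)],
\]
and the equations \eqref{goal} say that $\xi$ is a zero of
\[
\Phi_{\mathbf s}(\xi):=\Big(\lambda^{-1}\mathfrak I(\hat u),\
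\lambda^{-2}\big(\mathfrak N(q,q',\hat u)-\mathcal M(q)a\big)\Big).
\]
This is a polynomial of degree at most two in $\xi$. By Lemma~\ref{divcurl}(ii), its
coefficients are Lipschitz in $\mathbf s$. Expand it in powers of $\lambda^{-1}$. By
\eqref{lead}, the term of order zero is $G(T_qg(q,\xi))$, and by Lemma~\ref{divcurl}(i) the
other coefficients are bounded on $\mathcal X_r$. Thus
\[
\big\|\Phi_{\mathbf s}-G\big(T_qg(q,\cdot)\big)\big\|_*\leq C_r/\lambda .
\]
Fix $\lambda\geq8C_r$. By \eqref{close} and \eqref{zeros}, $\Phi_{\mathbf s}$ has a zero
$\xi(\mathbf s)\in\mathbb B$ which is Lipschitz in $\mathbf s$. The law
$\mathscr C(\mathbf s):=\lambda g(q,\xi(\mathbf s))$ has the required properties. \qed

\section{Proof of the existence part of Theorem~\ref{main}}
\label{sec:existence}

Fix $q$, $\gamma$ and $\omega_0$ as in the theorem. Let $\mathscr B$ be the closed ball of
radius $r_\omega$ in $L^\infty(\Omega)$, with the $H^{-1}$ distance. It is compact, and its
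topology is the weak-$*$ one. For $t\in[0,T]$ and $\omega\in\mathscr B$, set
\[
\mathcal U(t,\omega):=u\big[q(t),q'(t),\gamma,\omega,
\mathscr C(q(t),q'(t),q''(t),\gamma,\omega)\big].
\]
By Lemma~\ref{divcurl}, these fields are uniformly log-Lipschitz and bounded by a constant
$M$. Moreover $\mathcal U(t,\omega)(x)$ is uniformly continuous in $(t,\omega,x)$.

We recall that a continuous, divergence free field which is uniformly log-Lipschitz in space
has unique trajectories. Where defined, its flow preserves area, and has a modulus of
continuity depending only on $T$ and on the log-Lipschitz bound; see
\cite[Chapter~2]{MP}. Under \eqref{interface}, the distance $d$ from a trajectory to a
nearby body satisfies $|d'|\leq Cd(1+\ln^-d)$. So trajectories never reach the bodies, and
can only end on $\partial\Omega$.

\subsection{A delayed system}
For $\eps>0$, put $\omega_\eps(t):=\omega_0$ for $t\leq0$ and
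\[
u_\eps(t):=\mathcal U\big(t,\omega_\eps(t-\eps)\big).
\]
For $t>0$, define $\omega_\eps(t)$ as follows. Each particle $y\in\F(0)$ follows $u_\eps$
and carries the value $\omega_0(y)$ until it first meets $\partial\Omega$, when it is
discarded. At points of $\Omega$ not occupied by a surviving particle, $\omega_\eps(t)=0$.
Then $\omega_\eps(t)\in\mathscr B$, and it vanishes on the bodies. Let $\phi$ be smooth with
compact support in $[0,T]\times\Omega$. Differentiating $\phi$ along trajectories, and
noting that it vanishes where particles are discarded, we get
\begin{equation}\label{transport}
\int_\Omega\omega_\eps(t)\phi(t)\dd x-\int_\Omega\omega_0\phi(0)\dd x
=\int_0^t\!\!\int_{\F(s)}\omega_\eps\,(\partial_t\phi+u_\eps\cdot\nabla\phi)\dd x\dd s .
\end{equation}
With $\phi$ independent of time, this gives
\begin{equation}\label{equi}
\|\omega_\eps(t)-\omega_\eps(s)\|_{H^{-1}}\leq Mr_\omega|\Omega|^{1/2}|t-s| .
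\end{equation}
These rules define $u_\eps$ and $\omega_\eps$ successively on $[0,\eps]$, $[\eps,2\eps]$,
and so on. At each step \eqref{equi} ensures that $u_\eps$ is continuous.

\subsection{Passage to the limit}
By \eqref{equi} and Ascoli's theorem, $\omega_\eps\to\omega$ in $C^0([0,T];\mathscr B)$
along a sequence $\eps\to0$. Then $u_\eps$ converges uniformly to
$u(t):=\mathcal U(t,\omega(t))$, and $(\omega,u)$ satisfies \eqref{transport} and
\eqref{equi}. Also $\omega(0)=\omega_0$, and $\omega(t)$ vanishes on the bodies. Hence
$u\in LL(T)$, $\dv u=0$, $\curl u=\omega$, and \eqref{interface}, \eqref{normal},
\eqref{circ} hold with the control stated in the theorem.

Let $(t_0,x_0)\in\Sigma^-$ with $t_0>0$. There are $c>0$ and a neighborhood of $(t_0,x_0)$
in which $u_\eps\cdot\nabla\dist(\cdot,\partial\Omega)\geq c$ for all small $\eps$. A
backward trajectory issued from a point $(t,x)$ in a smaller neighborhood, independent of
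$\eps$, therefore meets $\partial\Omega$ within time $\dist(x,\partial\Omega)/c<t$. So
$\omega_\eps$ vanishes in this smaller neighborhood, and so does $\omega$. This is
\eqref{inflow}.

\subsection{Continuity in time}
Let $s,t\in[0,T]$, and let $\phi\in C_c(\F(t))$ be supported at distance greater than
$M|t-s|$ from $\partial\Omega$. Transport $\phi$ by $u_\eps$ from time $t$ to time $s$, and
call the result $\phi_\eps$. The trajectories involved do not meet $\partial\Omega$, so
\[
\int\omega_\eps(t)\phi\dd x=\int\omega_\eps(s)\phi_\eps\dd x,\qquad
\|\phi_\eps\|_{L^2}=\|\phi\|_{L^2}.
\]
The $\phi_\eps$ are bounded and equicontinuous, so a subsequence converges in $L^2$. In the
limit, $|\int\omega(t)\phi\dd x|\leq\|\omega(s)\|_{L^2}\|\phi\|_{L^2}$. The excluded strip
has area $O(|t-s|)$, whence
\[
\|\omega(t)\|_{L^2}^2\leq\|\omega(s)\|_{L^2}^2+C|t-s| .
\]
Exchanging $s$ and $t$ shows that $\|\omega(t)\|_{L^2}$ is continuous. Being weakly
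continuous and bounded, $\omega$ is then continuous with values in $L^p(\Omega)$ for all
$p<\infty$. Since $u$ is continuous, the interior $W^{2,p}$ estimate for the Laplacian shows
that $\nabla u(t)\to\nabla u(t_0)$ in $L^p$ on compact subsets of $\F(t_0)$ as $t\to t_0$.
The contribution of a thin neighborhood of the boundary is uniformly small, by the
$W^{1,2p}$ bound of Lemma~\ref{divcurl}(i). Hence $u\in C^0([0,T];W^{1,p}(\F(t)))$.

\subsection{Conclusion}
Let $\zeta$ be a smooth divergence free field with compact support in
$\{(t,x):0<t<T,\ x\in\F(t)\}$. Then $\zeta=\nabla^\perp\phi$, where $\phi$ has compact
support in $(0,T)\times\Omega$ and equals a function $\phi_\kappa(t)$ near
$\mathcal S_\kappa(t)$. Apply \eqref{var} to $\partial_t\phi(t)\in V_{q(t)}$, and use
$(u\cdot\nabla)u=\frac12\nabla|u|^2+\omega u^\perp$. This gives
\[
\int_{\F(t)}u\cdot\big(\partial_t\zeta+(u\cdot\nabla)\zeta\big)\dd x
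=-\int_{\F(t)}\omega\,(\partial_t\phi+u\cdot\nabla\phi)\dd x
-\sum_\kappa\gamma_\kappa\phi_\kappa'(t).
\]
By \eqref{transport}, the integral of the right-hand side over $(0,T)$ vanishes. So the
Euler equations \eqref{euler} hold, the pressure being given by de Rham's theorem. Finally
\eqref{goal}, with $a=q''(t)$, shows that \eqref{newton2} holds at every time. By
Lemma~\ref{force}, so do the Newton equations. This proves part 1). \qed

\section{Proof of the uniqueness part of Theorem~\ref{main}}
\label{sec:uniqueness}

Let $(\tilde q,\tilde u)$ be as in part 2). By the uniqueness observed in
Section~\ref{sec:velocity}, at each time
$\tilde u=u[\tilde q,\tilde q',\tilde\gamma,\curl\tilde u,g]$, with $g$ given by
\eqref{hybrid}. By Proposition~\ref{design}, along this solution $\mathfrak I=0$ and
$\mathfrak N=\mathcal M(\tilde q)q''$. Lemma~\ref{force} then gives
$\mathcal M(\tilde q)\tilde q''=\mathcal M(\tilde q)q''$, that is, $\tilde q''=q''$. The
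initial conditions imply $\tilde q=q$. \qed

\section{Some comments on the regularity of the pressure}
\label{sec:pressure}

The discussion preceding the theorem in \cite{GKS21} mentions a pressure in
$L^\infty(0,T;H^1(\F(t)))$. This property is not among the conclusions of the theorem. For
the solution constructed above, it holds exactly when $q''$ is Lipschitz, and in particular
for all smooth targets.

Indeed, if $q''$ is Lipschitz, then so is $g$, by \eqref{equi} and
Proposition~\ref{design}. Estimate \eqref{lip} and the $H^1$ bound on $u$ then show that
$\partial_tu$, and hence $\nabla\pi$, is bounded in $L^2(\F(t))$. Conversely, if $\nabla\pi$
is bounded in $L^2(\F(t))$, then so is $\partial_tu$. The normal trace $g$ is then Lipschitz
in time with values in $H^{-1/2}(\partial\Omega)$, hence in $\mathcal E$. By \eqref{equi},
Lemma~\ref{divcurl}(ii) and \eqref{goal}, $q''$ is Lipschitz.

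The same restriction applies to the law of \cite{GKS21}: already for $\omega_0=0$, the
quadratic equation solved there expresses $q''$ as a locally Lipschitz function of
$(q,q',g)$. For targets which are merely $C^2$, the pressure must therefore be read in a
weaker sense, such as \eqref{Pi}, in either construction.

\end{document}
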